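# When do Ramanujan-type congruence families exist?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sellers and Smoot asked for which $k$ and which primes $\ell$ the elongated plane partition function $d_k(n)$ satisfies an infinite family of congruences modulo powers of $\ell$. We give a finite criterion that produces such families, with explicit exponents, for eta quotients of any level. For every prime $\ell\not\equiv1\pmod{24}$, a positive proportion of the $d_k$ have a family. For every $\ell\ge5$ we determine exactly which arithmetic progressions of indices $k$, with modulus prime to $\ell$, carry families throughout. For $\ell=2$ we answer the question for every $k$. We also prove that families are scarce when the form is fixed and $\ell$ varies. In particular, for $\ell\ge13$ there is no congruence $p(\ell^mn+b)\equiv0\pmod\ell$, for any $m$.

## 1. Introduction

Define
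$$\sum_{n\ge0} d_k(n)q^n=\prod_{m\ge1}\frac{(1-q^{2m})^k}{(1-q^m)^{3k+1}},$$
so that $d_0(n)=p(n)$. A sequence $c(n)$ has an **$\ell$-adic family** if there are $\lambda\in\mathbb Z_\ell$ and $\beta(\alpha)\to\infty$ such that
$$n\equiv\lambda\pmod{\ell^\alpha}\quad\Longrightarrow\quad c(n)\equiv0\pmod{\ell^{\beta(\alpha)}}.$$
Sellers and Smoot [SS] found a 2-adic family for $d_7$. They reported a long, unsuccessful search for further 2-adic families, and asked when families exist and when they do not.

### Previous results

To my knowledge, families for $d_k$ were known for the following pairs $(k,\ell)$:

- $(0,5)$, $(0,7)$ and $(0,11)$, by Watson and Atkin [Wa, At1];
- $(2,3)$, by Smoot [Sm], and $(7,2)$, by Sellers and Smoot [SS];
- $(3,7)$, by Chen, Xu and Yin [CXY];
- $(5,5)$, $(2,7)$ and $(2,11)$, by Banerjee and Smoot [BS1, BS2, BS3].

The last, from November 2026, is presented there as the first family on a modular curve of genus 2. Its proof checks several thousand relations by computer.

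For coloured partitions, Atkin, Gordon and Hughes treated $\ell\le17$ [At2, Go, Hu]. In level one, the $\ell$-adic stabilisation of iterates of $U_\ell$ was studied in [FKO, BW, BLMT]. Calegari [Ca] explained it through overconvergent forms, and we adopt that viewpoint.

Nonexistence results have mainly concerned progressions of modulus $\ell$. Ahlgren and Boylan [AB] showed that $p(\ell n+b)\equiv0\pmod\ell$ forces $\ell\in\{5,7,11\}$. Sinick [Si] treated a class of eta quotients of integral weight. Choi (see [Ch]) showed that a weakly holomorphic form of half-integral weight other than $1/2$ and $3/2$ has such congruences for only finitely many $\ell$. These results do not exclude families, which often begin only at modulus $\ell^2$ or later.

### Notation

Let $\Phi=\prod_{d\mid N}\eta(d\tau)^{r_d}$ have weight $w=\frac12\sum r_d$, and put $\rho=\frac1{24}\sum dr_d$. Let $h_0\ne0$ be a modular function on $\Gamma_0(N)$, holomorphic on $\mathbb H$, with integer coefficients. We study
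$$F=\Phi h_0=\sum_{\nu\in\rho+\mathbb Z}a(\nu)q^\nu .$$
For $d_k$ we take $N=2$ and $F=\Phi=F_k=\eta(2\tau)^k/\eta(\tau)^{3k+1}$. Then $w=-k-\frac12$, and the orders at the two cusps are $-(k+1)/24$ and $-(5k+2)/24$.

Let $v$ be the $\ell$-adic valuation. When $v(\rho)\ge0$, put
$$U\sum c(\nu)q^\nu=\sum_{v(\nu)\ge0}c(\ell\nu)q^\nu,\qquad v_\alpha=v_\alpha(F)=\min\{v(a(\nu)):v(\nu)\ge\alpha\}.$$
Thus $\ell^{v_\alpha}$ is the largest power of $\ell$ dividing $U^\alpha F$. Call $\ell$ **admissible** if $\ell\nmid2N$ and $v(\rho)\ge0$.

For an eta quotient $\Psi$ of level $N$, let $\mathcal M^!_\kappa(\Psi)$ consist of the series $\Psi g$ modulo $\ell$. Here $g$ is a Katz modular form over $\mathbb F_\ell$ on $\Gamma_0(N)$, of even weight $\kappa-\operatorname{wt}\Psi$, with poles allowed at the cusps. Let $\mathcal M_\kappa(\Psi)$ be the subspace with nonnegative order at every cusp. For $i\in\{0,1\}$ put
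$$W_i(c)=\bigcup_{\substack{\kappa\le c\\ \kappa\equiv\ell^iw\ (\mathrm{mod}\ \ell-1)}}\mathcal M_\kappa(\Phi^{\ell^i}),\qquad W_i=W_i(\ell+1).$$
Subscripts of $W$ are read modulo 2. These spaces are finite-dimensional, and $U$ maps $W_i$ to $W_{i+1}$ (§2).

Let $\mu\ge0$ bound the pole orders of $F$ at the cusps of $X_0(N)$. Fix $\alpha_0\ge1$ such that no number in $[-\mu\ell^{-\alpha_0},0)$ is congruent modulo 1 to $\ell^{\alpha_0}$ times a cusp order of $\Phi$. The condition $\ell^{\alpha_0}>24\mu$ always suffices.

### New results

**Theorem 1 (existence).** *Let $\ell$ be admissible, $w\le\ell+1$ and $\alpha\ge\alpha_0$.*

*(a) If $U^n$ kills $W_0\oplus W_1$, then $v_\alpha\ge\lfloor(\alpha-\alpha_0+2)/(n+2)\rfloor$.*

*(b) If $W_i=0$, then $v_\alpha\ge\#\{\beta:\alpha_0\le\beta\le\alpha,\ \beta\equiv i\pmod 2\}$.*

*(c) If $W_0(\ell+2)=W_1(\ell+2)=0$, then $v_\alpha\ge\alpha-\alpha_0+1$.*

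The proof uses no modular equations, and the genus plays no role. Write $\langle n\rangle\in\{0,\dots,23\}$ for the residue of $n$ modulo 24.

**Corollary 2.** *(a) Let $\ell$ be admissible for $F_k$, let $i\in\{0,1\}$, and choose $\kappa\in(2,\ell+1]$ with $\kappa\equiv-\ell^i(k+\frac12)\pmod{\ell-1}$. If*
$$\langle-\ell^i(k+1)\rangle+\langle-\ell^i(5k+2)\rangle>6\kappa,\tag{1}$$
*then $W_i=0$, so $d_k$ has an $\ell$-adic family.*

*(b) In each case below, $24n\equiv k+1\pmod{\ell^\alpha}$ implies $d_k(n)\equiv0\pmod{\ell^\beta}$.*

| prime $\ell\ge5$ | $k$ | $\beta$ |
|---|---|---|
| $\ell\equiv3\pmod4$ | $\ell-4$ | $\lfloor\alpha/2\rfloor$ |
| $\ell\equiv5\pmod{12}$ | $2\ell-5$ | $\lfloor\alpha/2\rfloor$ |
| $\ell\equiv13\pmod{48}$ | $(\ell-7)/2$ | $\lceil\alpha/2\rceil$ |
| $\ell\equiv37\pmod{48}$ | $(3\ell-9)/2$ | $\lfloor(\alpha-1)/2\rfloor$ |

*(c) Let $\ell\ge7$ be a prime with $\ell\equiv3\pmod4$. If $12n\equiv\ell-5\pmod{\ell^\alpha}$, then the number of partitions of $n$ in $2\ell-10$ colours is divisible by $\ell^\alpha$.*

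These families live on curves of unbounded genus. Condition (1) is periodic in $k$. Together with Theorem 4, it shows that **for every prime $\ell\not\equiv1\pmod{24}$, a positive proportion of the $d_k$ have an $\ell$-adic family**.

Call $(k,\ell)$ **nilpotent** if $U$ is nilpotent on $W_0\oplus W_1$ for $\Phi=F_k$. This is a condition on one finite matrix over $\mathbb F_\ell$. It depends only on $k$ modulo $\operatorname{lcm}(24,\ell-1)$.

**Theorem 3 (classification along progressions).** *Let $\ell\ge5$. If $(k,\ell)$ is nilpotent, then $d_k$ has an $\ell$-adic family. If it is not, then for every $L$ prime to $\ell$ there are infinitely many $k'\equiv k\pmod L$ for which $d_{k'}$ has none.*

*Hence all members of a progression of modulus prime to $\ell$ have families if and only if all are nilpotent.*

**Theorem 4.** *(a) The function $d_k$ has a 2-adic family if and only if $k\equiv7$ or $15\pmod{24}$. In those cases $v_\alpha$ grows at least linearly.*

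*(b) If $k\equiv14$ or $23\pmod{24}$, then $d_k$ has no family at any prime.*

So the families sought in [SS] exist for exactly two thirds of the indices $8j+7$.

**Theorem 5 (scarcity).** *Let $F$ have negative weight $w\in\frac12+\mathbb Z$.*

*(a) For each $m$, there are only finitely many primes $\ell$ such that $a(\nu)\equiv0\pmod\ell$ on a whole residue class modulo $\ell^m$. In particular, only finitely many primes admit a family with prescribed exponents $\beta(\alpha)$.*

*(b) There is $\ell_0(F)$ with the following property. If $\ell>\ell_0(F)$ and such a congruence holds for some $m$, then $U^2$ has nonzero kernel on $\mathcal M_{3-w}(\Phi)$.*

The weight $3-w$ does not depend on $\ell$. So (b) forces $\ell$ to be non-ordinary for one of finitely many fixed eigenforms.

**Corollary 6.** *There is no congruence $p(\ell^mn+b)\equiv0\pmod\ell$ with $\ell\ge13$, and no congruence $d_1(\ell^mn+b)\equiv0\pmod\ell$ with $\ell\ge11$. The function $p$ has families exactly at $5,7,11$, and $d_1$ has them exactly at $5,7$.*

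**What remains open.** I conjecture that for $\ell\ge5$ every individual non-nilpotent pair $(k,\ell)$ has no family. Theorems 3–5 do not prove this in general. Also, our exponents are not always optimal: better ones are known for $(2,3)$, $(5,5)$ and $(7,2)$.

## 2. Preliminaries

### Forms modulo $\ell$

Let $\ell$ be admissible for $\Psi$. By Newman's criterion, $\Psi^{\ell^2-1}$ has trivial multiplier on $\Gamma_0(N)$, and its weight is divisible by $\ell-1$. So $\Psi$ and $\Psi^{\ell^2}$ define the same spaces.

The Hasse invariant $A$ has weight $\ell-1$ and $q$-expansion 1. Its zeros are the supersingular points, and they are simple. The filtration $\operatorname{fil}f$ is the least weight in which $f$ occurs.

The operator $\theta=q\,d/dq$ maps $\mathcal M^!_\kappa(\Psi)$ to $\mathcal M^!_{\kappa+\ell+1}(\Psi)$ without lowering cusp orders. For integral weight this is [K2]. It extends to our setting because $\theta\Psi/\Psi=-\theta(\Psi^{\ell^2-1})/\Psi^{\ell^2-1}$.

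For $f=\Psi g\in\mathcal M^!_\kappa(\Psi)$ we have $Uf=\Psi^\ell\,U(\Psi^{1-\ell^2}g)$ and
$$(Uf)^\ell=f-\theta^{\ell-1}f.\tag{2}$$
Hence $\ell\operatorname{fil}(Uf)\le\kappa+\ell^2-1$, and $U$ maps $W_i$ to $W_{i+1}$.

By the valence formula, the cusp orders of a nonzero form of weight $\kappa$ sum to at most $\kappa[\mathrm{SL}_2(\mathbb Z):\Gamma_0(N)]/12$.

### The centre of a family

We use the following fact [DR, VII.3.12]. If $\gamma\in\Gamma_0(\ell^e)$, where $\ell^e$ is the $\ell$-part of the level of $f$, then the $q$-expansions of $f$ and $f|\gamma$ have the same $\ell$-adic valuation. It extends to our forms by taking powers and multiplying by a power of $\Delta$. The next argument is Radu's [Ra].

**Lemma 7.** *Let $w\in\frac12+\mathbb Z$, let $\ell$ be any prime, and let $\xi\in\rho+\mathbb Z$. If $\ell^\beta\mid a(\nu)$ for all $\nu\equiv\xi\pmod{\ell^\alpha}$, then the same holds for $\nu\equiv u^2\xi\pmod{\ell^\alpha}$, for every $u\in\mathbb Z_\ell^\times$.*

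*Proof.* The form $f=F(24\tau)$ has level $576N$ in Shimura's sense. Put $m=24\ell^\alpha$. The part of $f$ with exponents $\equiv r\pmod m$ is
$$f_r=\frac1m\sum_{j\bmod m}e^{-2\pi ijr/m}f(\tau+j/m).$$
For $\gamma=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in\Gamma_0(576Nm^2)$ we have
$$\begin{pmatrix}1&j/m\\0&1\end{pmatrix}\gamma=\gamma_j\begin{pmatrix}1&jd^2/m\\0&1\end{pmatrix},$$
where $\gamma_j\in\Gamma_0(576N)$ has the same multiplier as $\gamma$. So $f_r|\gamma$ is a root of unity times $f_{ra^2}$, and these have equal valuations. ∎

**Lemma 8.** *The function $d_k$ has an $\ell$-adic family if and only if $(k+1)/24\in\mathbb Z_\ell$ and $v_\alpha(F_k)\to\infty$.*

*Proof.* It suffices to show that a family has $\lambda=(k+1)/24$. Otherwise $\xi=\lambda+\rho\ne0$. Choose $n\ge0$ so close to $\lambda$ that $(n+\rho)/\xi$ is the square of a unit. By Lemma 7, every $\ell^{\beta(\alpha)}$ divides $d_k(n)$. But $d_k(n)>0$. ∎

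## 3. Existence

For even $\alpha$ put $\Phi_\alpha=\Phi(\tau)$, $w_\alpha=w$ and $u_\alpha=\Phi(\tau)/\Phi(\ell^2\tau)$. For odd $\alpha$ put $\Phi_\alpha=\Phi(\ell\tau)$, $w_\alpha=\ell w$ and $u_\alpha=1$. Then
$$U^\alpha F=\Phi_\alpha h_\alpha,\qquad h_{\alpha+1}=U(u_\alpha h_\alpha).$$
By Newman's criterion, $u_\alpha$ is a modular function on $\Gamma_0(N\ell^2)$. So $h_\alpha$ is a modular function on $\Gamma_0(N\ell)$, holomorphic on $\mathbb H$ [AL].

### Cusps

Consider the cusps $a/c$ with $\ell\mid c$. For $\gamma\in\Gamma_0(\ell)$ we have
$$\begin{pmatrix}1&j\\0&\ell\end{pmatrix}\gamma=\gamma'\begin{pmatrix}1&j'\\0&\ell\end{pmatrix},\qquad\gamma'\in\Gamma_0(\ell).$$
The cusps $\gamma\infty$ and $\gamma'\infty$ have equal width on $\Gamma_0(N)$. Therefore $U$ divides any bound for the pole orders at these cusps by $\ell$.

The orders of $U^\alpha F$ there are congruent modulo 1 to $\ell^\alpha$ times those of $\Phi$. By the choice of $\alpha_0$,
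$$U^\alpha F\text{ has nonnegative order at these cusps for all }\alpha\ge\alpha_0.\tag{3}$$

### Supersingular annuli

Pull all functions back to a fine modular curve $X$ of level prime to $\ell$. Put
$$t_0=\frac\ell{\ell+1},\qquad\sigma=\ell-\frac1\ell,\qquad\text{so that }t_0\sigma=\ell-1.$$
We use the following standard facts about the canonical subgroup [K1, Chapters 2–3; Bu, §3].

1. Let $t(P)\in[0,1]$ be the truncated valuation of the Hasse invariant at $P$. Each supersingular residue disc has a parameter $z$ with $t=\min(1,v(z))$.
2. Modular functions of level $N\ell$ are rigid meromorphic functions on $\{t<t_0\}$. Those of level $N\ell^2$ are such functions on $\{t<t_0/\ell\}$. The cusps of these regions are those in (3).
3. Division by the canonical subgroup is a finite map of degree $\ell$ from $\{t<t_0/\ell\}$ to $\{t<t_0\}$. It multiplies $t$ by $\ell$, and its trace is $\ell U$.
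4. Suppose such a function is holomorphic on $\mathbb H$ and has an $\ell$-integral $q$-expansion. Its reduction is a rational function on $X_{\overline{\mathbb F}_\ell}$, regular outside the cusps and supersingular points. Its Laurent expansions at the cusps and on the supersingular annuli are integral, and they reduce to those of this rational function.

For even $\alpha$, the function $u_\alpha$ has no zeros on the annuli and reduces to $\Phi^{1-\ell^2}A^{w(\ell+1)}$. On each annulus its valuation is therefore linear in $t$, with slope $w(\ell+1)$ and intercept 0. For both parities this gives
$$v(u_\alpha(P))=t(P)\,\frac{\ell w_{\alpha+1}-w_\alpha}{\ell-1}.\tag{4}$$

Say that **step $\alpha$ has bound $(m,c)$** if $v_\alpha\ge m$ and, on every supersingular annulus, the expansion $h_\alpha=\sum\gamma_nz^n$ satisfies
$$v(\gamma_n)+nt_0\ge m-\frac{c-w_\alpha}\sigma\qquad(n\in\mathbb Z).\tag{5}$$
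A bound remains valid when $c$ is increased.

**Lemma 9.** *(i) Step $0$ has bound $(0,w)$.*

*(ii) A bound $(m,c)$ at step $\alpha$ gives the bound $(m,c/\ell+\sigma)$ at step $\alpha+1$.*

*(iii) If step $\alpha\ge\alpha_0$ has bound $(m,c)$, then $\ell^{-m}U^\alpha F\bmod\ell$ lies in $W_\alpha(c)$. If this reduction is zero, then step $\alpha$ has bound $(m+1,c+\sigma)$.*

*Proof.* (i) The function $h_0$ has level $N$, so it is an integral power series on each supersingular disc.

(ii) Fact 4 gives $v(\gamma_n)\ge m$. Taking a convex combination with (5), we get
$$v(h_\alpha(P))\ge m-t(P)\frac{c-w_\alpha}{\ell-1}\qquad(0<t(P)<t_0).$$
By (4) and fact 3,
$$v(h_{\alpha+1}(P))\ge m-1-t(P)\frac{c/\ell-w_{\alpha+1}}{\ell-1}\qquad(0<t(P)<t_0).$$
Apply Cauchy's estimate and let $t\to t_0$. The coefficients $\gamma_n'$ of $h_{\alpha+1}$ satisfy
$$v(\gamma'_n)+nt_0\ge m-\frac{c/\ell+\sigma-w_{\alpha+1}}\sigma.$$
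Also $v_{\alpha+1}\ge v_\alpha\ge m$.

(iii) If $v(\gamma_n)=m$, then (5) gives $n\ge-(c-w_\alpha)/(\ell-1)$. So the reduction of $\ell^{-m}h_\alpha$ becomes regular at the supersingular points after multiplication by $A^{\lfloor(c-w_\alpha)/(\ell-1)\rfloor}$. Together with (3), this proves the first claim. The second holds because (5) is the same inequality for $(m,c)$ and for $(m+1,c+\sigma)$. ∎

**Proof of Theorem 1.** Write $c=\ell+1+\delta$. Applying $U$ replaces $\delta$ by $\delta/\ell$. Gaining a factor of $\ell$ replaces $\delta$ by $\delta+\sigma$. Since $w\le\ell+1$, every step has a bound with $m=0$ and $\delta=0$.

Weights lie in $\frac12\mathbb Z$ and $1/\ell<1/2$. Hence $W_i(\ell+1+1/\ell)=W_i$ and $W_i(\ell+2+1/\ell)=W_i(\ell+2)$.

(a) Suppose $\delta\le1/\ell$ at a step $\alpha\ge\alpha_0$. The reduction in Lemma 9(iii) lies in $W_\alpha$, so it is zero $n$ steps later. We then gain a factor of $\ell$ and have $\delta\le1/\ell+\sigma=\ell$. Two further steps restore $\delta\le1/\ell$. Repeat.

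(b) Argue in the same way, gaining a factor at every step $\beta\ge\alpha_0$ with $\beta\equiv i\pmod 2$.

(c) If $\delta\le1+1/\ell$, we gain a factor at once and have $\delta\le\ell+1$. One step restores $\delta\le1+1/\ell$. ∎

**Proof of Corollary 2.** (a) The cusp orders of a nonzero element of $W_i$ sum to at least $1/24$ of the left side of (1). By the valence formula they sum to at most $\kappa/4$.

(b) In every row $\kappa=5/2$, so the right side of (1) is 15.

- In the first row, $i=0$ and $k\equiv3,7,15$ or $19\pmod{24}$. The left side is 27. Since $24\mu=5k+2<\ell^2$, take $\alpha_0=2$.
- In the second row, $i=0$ and the two residues are 18 and 21. Since $24\mu/\ell^2<2$, take $\alpha_0=2$.
- In the last two rows, $i=1$ and the residues are 20 and 19. In the third row $24\mu/\ell<5/2$, so take $\alpha_0=1$. In the fourth $24\mu<\ell^2$, so take $\alpha_0=2$.

(c) Take $N=1$ and $F=\eta^{10-2\ell}$. The largest relevant weight not exceeding $\ell+2$ is 4. For either parity, the order at $\infty$ is congruent modulo 1 to $20/24$ or $12/24$. Both exceed the valence bound $4/12$. As $24\mu/\ell<2$, Theorem 1(c) applies with $\alpha_0=1$. ∎

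**Examples.** Take $F=1/\eta$ and $\ell=11$. The relevant weights are $19/2$ and $9/2$, whereas nonzero forms need weights at least $23/2$ and $13/2$ respectively. So Theorem 1(c) gives Atkin's congruences modulo $11^\alpha$. It gives Watson's modulo $5^\alpha$ in the same way.

For $(k,\ell)=(2,11)$ and $i=1$, condition (1) reads $15+12>15$, and we may take $\alpha_0=1$. So $v_\alpha\ge\lceil\alpha/2\rceil$, which is the main theorem of [BS3].

For small primes, (1) holds for some $i$ in the following classes.

| $\ell$ | $k\bmod24$ |
|---|---|
| 3 | 2, 5, 8, 11 |
| 5 | 0, 1, 5, 15, 19 |
| 7 | 0, 1, 2, 3, 6, 10, 12, 15, 17 |

## 4. Proof of Theorem 3

The first assertion is Theorem 1(a). Suppose now that $(k,\ell)$ is not nilpotent. Put $Q=\ell^2$, and replace $L$ by a multiple so that $Q-1\mid L$ and still $\ell\nmid L$.

We show that some $k'=k+jL$ with $j\ge0$ has $v_\alpha(F_{k'})=0$ for all $\alpha$. This suffices, by Lemma 8 and because $k$ may be replaced by any later member of the progression. All series in this section are taken modulo $\ell$.

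### Setup

Put $\Phi=F_k$ and
$$G=\frac{\eta(2\tau)}{\eta(\tau)^3},\qquad t=G^L,\qquad x=\frac{\eta(2\tau)^{24}}{\eta(\tau)^{24}},\qquad E=\frac{\theta x}x,\qquad y=\frac\Phi E.$$
Then $F_{k+jL}=\Phi t^j$. The function field of $X_0(2)$ is $K=\mathbb F_\ell(x)$. It contains $t$ and $y^{Q-1}$, because these have trivial multiplier and weight divisible by $\ell-1$.

As a function, $t=G^LA^{L/(\ell-1)}$. Its only poles are $x=0$ and $x=\infty$, of orders $L/24$ and $5L/24$. So $K/\mathbb F_\ell(t)$ is separable of degree $d=L/4$, and $R=\mathbb F_\ell[x,x^{-1}]$ is finite over $\mathbb F_\ell[t]$.

The classical identity $E^2=(1+64x)\eta(\tau)^{16}/\eta(2\tau)^8$ gives
$$y^{2L}=t^{2k+5}\,x^{L/8}\,(1+64x)^{-L}.\tag{6}$$

For a separating element $s$, let $C_s$ be the map $\sum_{0\le i<Q}h_i^Qs^i\mapsto h_0$. The square of the Cartier operator sends $h\,ds/s$ to $C_s(h)\,ds/s$, and $U^2=C_q$. The Cartier operator does not depend on the coordinate. So for $h\in K$,
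$$\mathcal Ch:=\Phi^{-1}U^2(\Phi h)=C_x(y^{1-Q}h)=C_t(\tilde y^{1-Q}h),$$
where $\tilde y=\Phi t/\theta t\in yK^\times$. Note that $\mathcal C(a^Qh)=a\,\mathcal Ch$.

Extend each of the $d$ embeddings of $K$ over $\mathbb F_\ell(t)$ to $K(y)$, and denote the images by subscripts. Put $\Omega=\overline{\mathbb F}_\ell(x_1,\dots,x_d)$.

### Step 1: if $i\ne j$, then $y_i/y_j\notin\Omega$

Suppose $y_i/y_j\in\Omega$. By (6), at every place of $\Omega$,
$$\tfrac1{16}\operatorname{ord}\frac{x_i}{x_j}-\tfrac12\operatorname{ord}\frac{1+64x_i}{1+64x_j}\in\mathbb Z.\tag{7}$$
In particular, 8 divides $\operatorname{ord}(x_i/x_j)$.

First let $\ell\ge7$. The ramification over $t=\infty$ is tame, so by Abhyankar's lemma its index in $\Omega$ is $5L/24$. At places over $\infty$, each $x_i$ therefore has order $5$ or $-1$. At all other places it is a unit. Thus $\operatorname{ord}(x_i/x_j)\in\{0,\pm6\}$ everywhere, which forces $x_i=\zeta x_j$ for a constant $\zeta$.

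The Laurent polynomial $t=x^{-L/24}(1+4Lx+\cdots)$ is then invariant under $x\mapsto\zeta x$. It has two consecutive nonzero coefficients, so $\zeta=1$. This contradicts $i\ne j$.

Now let $\ell=5$. We have $1=E_4=(1+256x)\eta(\tau)^{16}/\eta(2\tau)^8$, so $G^{24}=(1+x)^6/x$ and
$$\frac{dt}t=-\frac L{24}\,\frac{dx}{x(1+x)}.$$
Hence $\Omega$ is unramified outside $t=0,\infty$. Here $1+64x=1-x$. Choose a place at which $x_i=1$. It lies over a fibre with $d$ distinct points. So $1-x_i$ has order 1, while $1-x_j$, $x_i$ and $x_j$ are units. This contradicts (7).

### Step 2: a nonzero $\mathcal C$-stable $\mathbb F_\ell(t)$-subspace $M\subseteq K$ equals $K$

Suppose that $z\ne0$ lies in the orthogonal complement $M^\perp$ for the trace form. The map $C_t$ commutes with the trace. So for $h\in M$ and $a\in\mathbb F_\ell(t)$,
$$0=\operatorname{Tr}\bigl(z\,\mathcal C(ah)\bigr)=C_t\bigl(a\operatorname{Tr}(z^Q\tilde y^{1-Q}h)\bigr).$$
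Since $a$ is arbitrary, $z^Q\tilde y^{1-Q}\in M^\perp$. Put $\xi=z/\tilde y$. Iterating gives $\tilde y\,\xi^{Q^n}\in M^\perp$ for all $n\ge0$.

As $\dim M^\perp<d$, the Moore determinant $\det(\xi_i^{Q^n})_{1\le i\le d,\ 0\le n<d}$ vanishes. So $\xi_1,\dots,\xi_d$ are linearly dependent over $\mathbb F_Q$.

On the other hand, $\xi_i^{Q-1}\in\Omega$. By Step 1, the $\xi_i$ are eigenvectors for distinct characters of $\operatorname{Gal}(\Omega^{\rm sep}/\Omega)$. So they are linearly independent, a contradiction.

### Step 3: conclusion

Suppose every $\Phi t^j$ is killed by a power of $U$. Let $\mathcal N$ be the set of $h\in K$ such that each element of $\mathbb F_\ell[t]h$ is killed by a power of $\mathcal C$. This is a $\mathcal C$-stable $\mathbb F_\ell[t]$-module containing 1.

Its $\mathbb F_\ell(t)$-span is also stable, since $\mathcal C(h/a)=\mathcal C(a^{Q-1}h)/a$. By Step 2 the span is $K$. Therefore $aR\subseteq\mathcal N$ for some nonzero $a\in\mathbb F_\ell[t]$.

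The space $W_0$ is finite, and $U^2$ is not nilpotent on it. So there is $0\ne\Phi h\in W_0$ with $\mathcal C^nh=h$ for arbitrarily large $n$. We claim that $h\in\mathcal C^n(aR)$ for large such $n$. This gives $h\in\mathcal N$, a contradiction.

We have $\mathcal C^n(\cdot)=C_x^n(y^{1-Q^n}\,\cdot\,)$. By the local formula for the Cartier operator, $C_x^n$ maps a fractional ideal $\prod\mathfrak p^{e_{\mathfrak p}}$ of $R$ onto $\prod\mathfrak p^{\lfloor e_{\mathfrak p}/Q^n\rfloor}$. Put $r=\operatorname{ord}_{\mathfrak p}y\in\mathbb Q$. Then
$$\operatorname{ord}_{\mathfrak p}\mathcal C^n(aR)=\Bigl\lfloor-r+\frac{r+\operatorname{ord}_{\mathfrak p}a}{Q^n}\Bigr\rfloor,\qquad\operatorname{ord}_{\mathfrak p}h\ge\Bigl\lfloor-r+\frac{r+\operatorname{ord}_{\mathfrak p}h}{Q^n}\Bigr\rfloor.$$

At a supersingular point, or at the elliptic point $x=-1/64$, equation (6) shows that $r$ is one of
$$\frac{2k+5}{2(\ell-1)},\qquad\frac{2k+5}{4(\ell-1)}-\frac12,\qquad-\frac12.$$
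None is an integer, so both floors equal $\lfloor-r\rfloor$ for large $n$.

At every other point, $r=0$ and $h$ is regular. The first floor is then 0 for large $n$, uniformly in $\mathfrak p$. This proves the claim and the theorem. ∎

## 5. Proof of Theorem 4

(a) By Lemma 8, a 2-adic family requires $k=8b-1$ for some $b$. If $3\mid b$, then $a(0)\ne0$, so $v_\alpha$ is bounded. Assume $3\nmid b$.

By Newman's criterion, $u=F_k(\tau)/F_k(4\tau)=q^b+\cdots$ is a modular function on $\Gamma_0(64)$. Through the canonical subgroups, it lies in the Banach space of 2-adic overconvergent modular functions of level 1, for a small enough radius of overconvergence. The operator $\mathcal Th=U^2(uh)$ is compact on this space, and
$$U^{2n}F_k=F_k\,\mathcal T^n1.$$

An element of this space with integral $q$-expansion reduces modulo 2 to a polynomial in $1/j\equiv\Delta$. Put $Y=\eta^8$, so that $F_k\equiv Y^{-b}$ and $\Delta=Y^3$. Then $2^{-v_{2n}}U^{2n}F_k$ reduces to a finite sum of powers $Y^i$ with $3\nmid i$. In particular $i\ne0$.

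Modulo 2 we have $UY^{2i}=Y^i$. For odd $i$ we have $UY^i=0$, because the exponents of $Y^i$ lie in $i/3+8\mathbb Z$. So a power of $U$ kills this finite sum. Hence $v_\alpha\to\infty$.

For the rate, use Riesz theory [Se1] to write $1=h'+h''$. Here $h'$ lies in a finite-dimensional stable subspace on which all eigenvalues of $\mathcal T$ have absolute value at least 1, and $\mathcal T^nh''\to0$ geometrically. Since $\mathcal T^n1\to0$ as a $q$-series, $h'=0$. So $v_\alpha$ grows at least linearly.

(b) If $k\equiv23\pmod{24}$, then $a(0)\ne0$ and Lemma 8 applies. If $k\equiv14\pmod{24}$, part (a) lets us assume that $\ell$ is odd. Put
$$F^*=\frac{\eta(\tau)^k}{\eta(2\tau)^{3k+1}}=q^{-(5k+2)/24}\prod_{n\ge1}\frac{(1-q^{2n-1})^k}{(1-q^{2n})^{2k+1}}.$$
The Atkin–Lehner involution at 2 commutes with $U$ [AL] and preserves $\ell$-adic valuations (§2). Up to roots of unity, it carries the functions $u_\alpha$ for $F_k$ to those for $F^*$. Hence $v_\alpha(F_k)=v_\alpha(F^*)$.

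Substituting $-q$ for $q$ shows that every coefficient of the product is nonzero. Since $24\mid5k+2$, the constant term of $F^*$ is nonzero. So $v_\alpha$ is bounded. ∎

## 6. Scarcity

In this section $w<0$ lies in $\frac12+\mathbb Z$, and $\ell\nmid N$ satisfies $\ell>7-2w$. Put
$$s=\tfrac32-w\ge2,\qquad e=\tfrac{\ell-1}2+s,\qquad r=\tfrac{\ell-1}2-s\ge1.$$
Nonzero elements of $W_0$ and $W_1$ have filtrations exactly
$$\kappa_0=w+\ell-1\qquad\text{and}\qquad\kappa_1=w+\tfrac{\ell-1}2,$$
respectively, because the next lower weights are negative. We use theta cycles as in [KO, AB], together with an identity at the supersingular points.

### Three identities

Let $B=E_{\ell+1}/12$, which has no zero in common with $A$. For forms of equal weight, write $f\sim g$ if $f=cg$ at all supersingular points, for a single $c\in\mathbb F_\ell^\times$.

**Lemma 10.** *Let $f\in\mathcal M^!_\kappa(\Psi)$.*

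*(i) If none of $\kappa,\dots,\kappa+n-1$ is $0$ modulo $\ell$, then $\theta^nf\sim B^nf$. If moreover $\operatorname{fil}f=\kappa$, then $\operatorname{fil}\theta^nf=\kappa+n(\ell+1)$.*

*(ii) Let $0<n<\ell$ and $\kappa+n\equiv1\pmod\ell$. Then $\theta^nf$ has weight $\kappa+2n$. With this weight,*
$$(Uf)^\ell\sim B^{\ell-1-n}\theta^nf\qquad\text{in weight }\kappa+(\ell+1-n)(\ell-1).$$
*In particular, if $Uf=0$, then $\theta^nf$ has weight $\kappa+2n-(\ell-1)$.*

*(iii) $f^{\ell^2}\sim B^{\kappa(\ell-1)}f$.*

*Proof.* (i) Iterate $\theta f=A\,\partial f+\kappa Bf$, where $\partial$ is the Serre derivative.

(ii) Define forms $f_i$ of weight $\kappa+2i$ by $f_0=f$ and $f_{i+1}=\partial f_i-i(i+\kappa-1)E_4f_{i-1}/144$. Then [Za, §5.2]
$$\theta^nf=\sum_{i=0}^n\binom ni(\kappa+i)\cdots(\kappa+n-1)\Bigl(\frac{E_2}{12}\Bigr)^{n-i}f_i.$$
Every term with $i<n$ vanishes modulo $\ell$, so $\theta^nf=f_n$. Its weight is congruent to $n+1$ modulo $\ell$. By (i), $\theta^{\ell-1}f\sim B^{\ell-1-n}f_n$. Now use (2), noting that $f$ is divisible by $A$ in the displayed weight.

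(iii) Write $\eta_d=\eta(d\tau)$. Euler's pentagonal number theorem gives
$$\theta^{(\ell-1)/2}\eta_d=\pm\eta_d\pm\eta_d^{\ell^2}.$$
By (i), $\eta_d^{\ell^2-1}\sim B^{(\ell-1)/2}$. This proves (iii) for eta quotients. It also gives $\Delta^{(\ell^2-1)/6}\sim B^{2(\ell-1)}$.

It remains to treat a form $g$ of even weight on $\Gamma_0(N)$. Every supersingular curve has a model over $\mathbb F_{\ell^2}$ with Frobenius $-\ell$ [Se2]. All its cyclic subgroups of order $N$ are rational. So $g$, evaluated with a rational differential, satisfies $g^{\ell^2}=g$.

The $x$-coordinates of the 2-torsion and 3-torsion points are also rational. Hence $\Delta$ is both a square and a cube in $\mathbb F_{\ell^2}$, and $\Delta^{(\ell^2-1)/6}=1$. Therefore $B^{2(\ell-1)}$ takes a single value in $\mathbb F_\ell^\times$ on all these models. This proves (iii) for $g$. ∎

Part (c) of the next proposition is the key step. It is a half-integral analogue of the correspondence between non-ordinary forms of weights $k$ and $\ell+3-k$. It moves the kernel of $U^2$ into a weight independent of $\ell$.

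**Proposition 11.** *(a) If $f\in\mathcal M^!_w(\Phi)$ and $Uf=0$, then $\theta^ef\in\mathcal M^!_{3-w}(\Phi)$.*

*(b) $U$ is injective on $W_1$.*

*(c) If $g\in W_1$ and $U^2g=0$, then $Ug=\theta^rh$ for some $h\in\mathcal M_{3-w}(\Phi)$ with $U^2h=0$.*

*(d) Let $f\ne0$ lie in $W_0$ or $W_1$, or have filtration $w$. For each $\epsilon=\pm1$, it has a nonzero coefficient at some $\nu$ with $(\frac\nu\ell)=\epsilon$.*

*Proof.* (a) Apply Lemma 10(ii) with $n=e$.

(b) Let $g\in W_1$ and $f=Ug$. By Lemma 10(ii) with $n=s$, the form $g'=\theta^sg$ has weight $\kappa'=3-w+\frac{\ell-1}2$, and
$$f^\ell\sim B^{\ell-1-s}g'\qquad\text{in weight }\ell\kappa_0.\tag{8}$$
If $f=0$, then $g'$ is holomorphic of weight $\kappa'-(\ell-1)<0$, so $g'=0$. Then (2) gives $g=\theta^{\ell-1}g=0$.

(c) Keep this notation. Raise (8) to the $\ell$-th power and apply Lemma 10(iii). Since
$$\kappa_0(\ell-1)-\ell(\ell-1-s)=e,$$
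we obtain $(g')^\ell\sim B^ef$. The least $i\ge0$ with $\kappa_0+i\equiv0\pmod\ell$ is $e$, so also $\theta^ef\sim B^ef$. Hence there is $c\in\mathbb F_\ell^\times$ such that
$$h=\theta^ef-c\,(g')^\ell$$
has filtration less than $\ell\kappa'$.

Since $Uf=0$, Lemma 10(ii) with $n=e+1$ shows that $\theta h=\theta^{e+1}f$ has weight $(3-w)+\ell+1$.

Suppose $\operatorname{fil}h>3-w$. Then $\operatorname{fil}h=\ell\kappa'-i(\ell-1)$ with $1\le i<3-w+\ell/2\le\ell$. This filtration is nonzero modulo $\ell$. So $\operatorname{fil}\theta h>(3-w)+\ell+1$, a contradiction.

Thus $h\in\mathcal M_{3-w}(\Phi)$. Finally, $\theta^rh=\theta^{\ell-1}f=f$ and $U^2h=-c\,U\theta^sg=0$.

(d) Otherwise $\theta^{n+(\ell-1)/2}f=-\epsilon\,\theta^nf$ for all $n\ge1$. If $\operatorname{fil}f$ is $w$ or $\kappa_0$, Lemma 10(i) shows that the two sides have different filtrations for $n=1$.

If $f\in W_1$, then (b) and (8) show that $\theta^sf$ has filtration exactly $\kappa'\equiv s+1\pmod\ell$. Lemma 10(i) then gives a contradiction for $n=s$. ∎

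### Congruences of modulus $\ell$

We use the standard circle-method estimate [RZ; Le, Chapter IX]. A weakly holomorphic form of weight $\kappa<0$ or $\kappa>2$ that has a pole has coefficients
$$C(\nu)\,\nu^{(\kappa-1)/2}I_{|\kappa-1|}(\lambda\sqrt\nu)+O(e^{\lambda'\sqrt\nu}),\qquad0<\lambda'<\lambda.\tag{9}$$
Here $C$ is a nontrivial linear combination of distinct additive characters, one for each dominant rational point. So $C$ is periodic and not identically zero.

The next lemma is a case of Choi's theorem. We include a proof.

**Lemma 12.** *$UF\equiv0\pmod\ell$ for only finitely many $\ell$.*

*Proof.* Suppose there are infinitely many such $\ell$. By Proposition 11(a), for each large one,
$$\sum\Bigl(\frac\nu\ell\Bigr)\nu^sa(\nu)q^\nu$$
has weight $3-w$ and pole orders at most $\mu$. For large $\ell$, all such forms are reductions from one fixed lattice of finite rank in characteristic zero.

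Pass to a subsequence along which each symbol $(\frac\nu\ell)$ is eventually constant. Finitely many coefficients determine an element of the lattice. So there is a single rational form of weight $3-w$ whose coefficients are $\pm\nu^sa(\nu)$ for all $\nu$.

This form has a pole, because its coefficients are not polynomially bounded. Compare (9) for it and for $F$. The two values of $\lambda$ must agree, and the powers of $\nu$ cancel. Hence $I_{1-w}(z)/I_{2-w}(z)$ tends to a constant exponentially fast along a sequence $z\to\infty$. But this ratio equals $1+s/z+O(z^{-2})$. ∎

### Proof of Theorem 5

Take $\ell>24\mu$, and large enough that $\operatorname{fil}F=w$. The latter holds for all large $\ell$, since $A$ cannot divide a nonzero holomorphic form $h_0\Delta^M$ of weight less than $\ell-1$. It always holds if $F=\Phi$. By Lemma 9, $U^iF\in W_i$ for all $i\ge1$.

Suppose $a(\nu)\equiv0\pmod\ell$ for all $\nu\equiv\xi\pmod{\ell^m}$. We claim that
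$$U^mF\equiv0\pmod\ell.\tag{10}$$
This is immediate if $v(\xi)\ge m$. If $i=v(\xi)<m$, Lemma 7 shows that $U^iF$ vanishes on a whole quadratic class. Then $U^iF\equiv0$ by Proposition 11(d).

(b) By Lemma 12 we may assume $UF\not\equiv0$. Let $n\ge1$ be maximal with $U^nF\not\equiv0$. By Proposition 11(b), $n$ is even. Proposition 11(c), applied to $g=U^{n-1}F$, gives the required nonzero $h$.

(a) It suffices to show that $U^{2m}F\equiv0$ for only finitely many $\ell$. Replace $F$ by $F(24\tau)$, $\Phi$ by $\Phi(24\tau)$ and $N$ by $576N$. Fix a prime $p$ congruent to 1 modulo $N$ and modulo the period of $C$ in (9).

Shimura's Hecke operator at $p^2$ in weight $\kappa$ acts on coefficients by
$$T_\kappa:\ c(n)\mapsto c(p^2n)+\Bigl(\frac np\Bigr)p^{\kappa-3/2}c(n)+p^{2\kappa-2}c(n/p^2).$$
The operator $T=p^{2s}T_w$ preserves integrality and commutes with $U^2$. Since $2r\equiv-2s\pmod{\ell-1}$, the formula also gives
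$$T\theta^r\equiv\theta^rT_{3-w}\pmod\ell.$$

Let $P\in\mathbb Z[X]$ be the characteristic polynomial of $T_{3-w}$ on the holomorphic forms of weight $3-w$ with the multiplier of $\Phi$. For large $\ell$, the operator $P(T_{3-w})$ kills $\mathcal M_{3-w}(\Phi)$.

The forms $F^{(i)}=P(T)^iF$ do not depend on $\ell$, and they are nonzero. Indeed, otherwise $j\mapsto a(p^{2j}n)$ would eventually satisfy a linear recurrence with constant coefficients. By (9), this sequence grows doubly exponentially when $n>0$ and $C(n)\ne0$.

Let $\ell$ be large for $F^{(0)},\dots,F^{(m-1)}$. Suppose $U^{2n+2}F^{(i)}\equiv0$ with $n\ge1$. By Proposition 11(b), $U^{2n+1}F^{(i)}\equiv0$. By Proposition 11(c), $U^{2n}F^{(i)}\equiv\theta^rh$ with $h\in\mathcal M_{3-w}(\Phi)$. Hence
$$U^{2n}F^{(i+1)}\equiv\theta^rP(T_{3-w})h=0.$$

Starting from $U^{2m}F\equiv0$, we reach $U^2F^{(m-1)}\equiv0$. By Proposition 11(b), $UF^{(m-1)}\equiv0$. Lemma 12, applied to $F^{(m-1)}$, allows only finitely many $\ell$. ∎

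### Proof of Corollary 6

The valence formula gives $\mathcal M_{7/2}(1/\eta)=0$ and $\mathcal M_{9/2}(F_1)=0$. In the stated ranges, $\ell>\max(7-2w,24\mu)$. So (10) and the proof of Theorem 5(b) show that a congruence forces $UF\equiv0$. By Proposition 11(a), $\theta^eF/F$ is then a holomorphic form of weight $2s$, with nonzero constant term.

For $F=1/\eta$, this form is a multiple of $E_4$. Comparing the first two coefficients gives $241\equiv\pm23^2\pmod\ell$, as in [AB]. So $\ell$ divides 288 or 770, which is impossible for $\ell\ge13$.

For $F=F_1=q^{-1/12}(1+4q+13q^2+36q^3+\cdots)$, the form is a multiple of
$$E_6(2\tau)+\gamma(q+32q^2+244q^3+\cdots)$$
for some $\gamma$. Let $1,b_1,b_2,b_3,\dots$ be the normalised coefficients of $\theta^eF$. Eliminating $\gamma$ gives
$$b_2=36b_1-635,\qquad b_3=385b_1-3520.$$
On the other hand, $b_n=\pm(12n-1)^3d_1(n)$. So $b_1=\pm5324$, $b_2=\pm158171$ and $b_3=\pm1543500$. The two equations force $\ell$ to divide the following numbers.

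| $b_1$ | first equation | second equation |
|---|---|---|
| $5324$ | $2\cdot7\cdot2347$ or $2^43^25^2\cdot97$ | $2^6\cdot5\cdot1571$ or $2^3\cdot5\cdot17\cdot5279$ |
| $-5324$ | $2^43^3\cdot79$ or $2\cdot5\cdot101\cdot347$ | $2^63^3\cdot5\cdot59$ or $2^33^2\cdot5\cdot97\cdot103$ |

No prime $\ell\ge11$ occurs in both columns of a row.

Finally, Lemma 8 excludes families at 2 and 3 for both functions. Condition (1) supplies the stated families. ∎

## References

- [AB] S. Ahlgren, M. Boylan, *Arithmetic properties of the partition function*, Invent. Math. 153 (2003).
- [AL] A. O. L. Atkin, J. Lehner, *Hecke operators on $\Gamma_0(m)$*, Math. Ann. 185 (1970).
- [At1] A. O. L. Atkin, *Proof of a conjecture of Ramanujan*, Glasgow Math. J. 8 (1967).
- [At2] A. O. L. Atkin, *Ramanujan congruences for $p_{-k}(n)$*, Canad. J. Math. 20 (1968).
- [BS1] K. Banerjee, N. A. Smoot, *The localization method applied to $k$-elongated plane partitions and divisibility by 5*, arXiv:2208.07065.
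- [BS2] K. Banerjee, N. A. Smoot, *2-elongated plane partitions and powers of 7*, arXiv:2306.15594.
- [BS3] K. Banerjee, N. A. Smoot, *On a problem of Gordon and Hughes*, arXiv:2611.09681.
- [BLMT] E. Belmont, H. Lee, A. Musat, S. Trebat-Leder, *$\ell$-adic properties of partition functions*, arXiv:1510.01202.
- [BW] M. Boylan, J. Webb, *The partition function modulo prime powers*, Trans. AMS 365 (2013).
- [Bu] K. Buzzard, *Analytic continuation of overconvergent eigenforms*, J. AMS 16 (2003).
- [Ca] F. Calegari, *Congruences between modular forms*, Arizona Winter School notes, 2013.
- [Ch] Choi's theorem, as quoted in the introduction to *A classification of simple congruences for modular and mock modular forms of weights 1/2 and 3/2*, arXiv:2612.08983.
- [CXY] D. Chen, T. Xu, S. Yin, *Congruences modulo powers of 7 for $k$-elongated plane partitions*, arXiv:2508.09723.
- [DR] P. Deligne, M. Rapoport, *Les schémas de modules de courbes elliptiques*, Lecture Notes in Math. 349.
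- [FKO] A. Folsom, Z. Kent, K. Ono, *$\ell$-adic properties of the partition function*, Adv. Math. 229 (2012).
- [Go] B. Gordon, *Ramanujan congruences for $p_{-k}$ mod $11^r$*, Glasgow Math. J. 24 (1983).
- [Hu] K. Hughes, *Ramanujan congruences for $p_{-k}(n)$ modulo powers of 17*, Canad. J. Math. 43 (1991).
- [K1] N. Katz, *$p$-adic properties of modular schemes and modular forms*, Lecture Notes in Math. 350.
- [K2] N. Katz, *A result on modular forms in characteristic $p$*, Lecture Notes in Math. 601.
- [KO] I. Kiming, J. Olsson, *Congruences like Ramanujan's for powers of the partition function*, Arch. Math. 59 (1992).
- [Le] J. Lehner, *Discontinuous Groups and Automorphic Functions*, AMS, 1964.
- [Ra] S. Radu, *A proof of Subbarao's conjecture*, J. Reine Angew. Math. 672 (2012).
- [RZ] H. Rademacher, H. Zuckerman, *On the Fourier coefficients of certain modular forms of positive dimension*, Ann. of Math. 39 (1938).
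- [Se1] J.-P. Serre, *Endomorphismes complètement continus des espaces de Banach $p$-adiques*, Publ. Math. IHÉS 12 (1962).
- [Se2] J.-P. Serre, *Two letters on quaternions and modular forms (mod $p$)*, Israel J. Math. 95 (1996).
- [Si] J. Sinick, *Ramanujan congruences for a class of eta quotients*, arXiv:0810.1931.
- [Sm] N. A. Smoot, *A congruence family for 2-elongated plane partitions*, arXiv:2111.07131.
- [SS] J. A. Sellers, N. A. Smoot, *On the divisibility of 7-elongated plane partition diamonds by powers of 8*, arXiv:2207.06712.
- [Wa] G. N. Watson, *Ramanujans Vermutung über Zerfällungsanzahlen*, J. Reine Angew. Math. 179 (1938).
- [Za] D. Zagier, *Elliptic modular forms and their applications*, in *The 1-2-3 of Modular Forms*, Springer, 2008.
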